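\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,hyperref}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\H}{\mathscr{H}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Harmonic morphisms on self-dual four-manifolds]{The classification of harmonic morphisms with one-dimensional fibres on self-dual four-manifolds}
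\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
\begin{quote}
{\footnotesize
We determine the local form of every harmonic morphism from a self-dual Riemannian
four-manifold to a three-manifold, without assuming the map to be twistorial or
real-analytic. Apart from the twistorial maps found by Pantilie and Wood, and a known
family on conformally flat manifolds, there is exactly one further type. It is explicit,
it depends on finitely many constants, and it is twistorial for neither orientation.}
\end{quote}

\section*{Introduction}

A map between Riemannian manifolds is a \emph{harmonic morphism} if it pulls back local
harmonic functions to harmonic functions. Equivalently, it is harmonic and horizontally
weakly conformal \cite{Fug,Ish}.

Harmonic morphisms with one-dimensional fibres have been classified when the domain, of
dimension at least four, has constant curvature \cite{Bry}, is Einstein
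\cite{Pan-4to3,PanWoo-d}, or is real-analytic and conformally flat \cite{Pan-cf}. For maps
between Einstein--Weyl spaces of dimensions four and three, see \cite{LouPan}. On self-dual
four-manifolds the known classification requires two further hypotheses. Pantilie and Wood
\cite[Theorem 6.3, Corollary 6.4]{PanWoo-sd} proved that a harmonic morphism
$\phi:M^4\to N^3$ which is \emph{real-analytic} and \emph{$(-)$twistorial} is of one of four
types. On an Einstein four-manifold, twistoriality is automatic for a suitable orientation
\cite[Theorem 5.11]{PanWoo-sd}. On a conformally flat one it is not, but Pantilie
\cite{Pan-cf} showed that the exceptions have integrable horizontal distribution.

In this paper both hypotheses are removed. We prove that a nonconstant harmonic morphism from
a connected self-dual four-manifold to a three-manifold satisfies exactly one of the following
(Theorem \ref{thm:main}):
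\begin{itemize}
\item its horizontal distribution is integrable and its domain is conformally flat;
\item its horizontal distribution is not integrable and it is $(-)$twistorial, of type 1, 3 or 4
of \cite{PanWoo-sd};
\item it is of a new \emph{type 5}, given by explicit formulae over a Berger sphere, the
Heisenberg group or $\widetilde{SL}(2,\R)$.
\end{itemize}
Each alternative comes with a local normal form, one and the same type holds throughout the
manifold, and only type 1 admits critical points.

In Section \ref{s:facts} we collect some facts on harmonic morphisms and fix the notation. In
Section \ref{s:sd} we write self-duality as a Riccati equation for a one-form $\alpha$; the map is
$(-)$twistorial when $\alpha$ is constant along the fibres.

Section \ref{s:key} contains the main step (Proposition \ref{prop:key}): along the fibres,
$\alpha$ can vary only in the direction dual to the curvature of the horizontal distribution.
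If it varied in another direction, the integrability conditions would force it to be an algebraic
function of the dilation. A study of the poles of this function, which is an algebraic form of the
Painlev\'e test, then reduces the problem to a system on $N^3$ with no solutions.

The classification is proved in Section \ref{s:class}. There we also extend
\cite[Theorem 6.3]{PanWoo-sd}, in which the domain need not be self-dual, to smooth maps
(Theorem \ref{thm:twist}), and do the same for the four-dimensional case of the main result of
\cite{Pan-cf} (Corollary \ref{cor:cf}). In Section \ref{s:constr} we describe the maps of type 5.
One of them sends the punctured complex hyperbolic plane, conformally rescaled, onto the round
three-sphere.

\section{Some facts on harmonic morphisms from four-manifolds} \label{s:facts}

Manifolds are smooth and connected, and metrics are positive definite. Throughout,
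$(M^4,g)$ is oriented and $\phi:(M^4,g)\to(N^3,h)$ is a nonconstant harmonic morphism. We write
$M_0$ for its set of regular points, $\lambda$ for its dilation and $\H$ for its horizontal
distribution. See \cite{BaiWoo} for a general account.

\begin{thm}[\cite{Bai}; see {\cite[\S12.1]{BaiWoo}}] \label{thm:crit}
The critical points of $\phi$ are isolated. Near each of them, $\phi$ is topologically equivalent
to the cone over the Hopf fibration $S^3\to S^2$.
\end{thm}

Thus $M_0$ is connected. Also, near a critical point the regular fibres are circles, and $\H$
is not integrable, because a nontrivial circle bundle over $S^2$ has no foliation transverse to its
fibres.

\begin{thm}[\cite{Bry}; see {\cite[\S12.2]{BaiWoo}}] \label{thm:Bry}
Near a regular point, $\phi$ is the projection $N'\times I\to N'$, where $N'\subseteq N^3$ is open and
$I$ is an interval with coordinate $t$, and
\begin{equation} \label{e:normal}
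g=u\,h+u^{-1}\theta^2,\qquad u=\lambda^{-2},\qquad \theta=\dif t+A,
\end{equation}
for some one-form $A$ on $N'$. Conversely, the projection is a harmonic morphism for any such metric.
\end{thm}

The vector field $V=\partial/\partial t$ is determined up to sign. We orient $N'$ so that
$\theta\wedge\mathrm{vol}_h$ is positive and set $B=*\,\dif\theta$. This one-form on $N'$ does not depend
on the sign of $V$, it satisfies $\dv B=0$, and it vanishes identically if and only if $\H$ is integrable.

Sections of the tensor powers of $\phi^*(TN)$ are regarded as tensor fields on $N'$ depending on $t$. Inner
products, cross products and the identification of vectors with one-forms refer to $h$, and indices refer
to a positive orthonormal frame of $h$. A dot denotes the derivative along $V$, and a tensor field is
\emph{basic} if this derivative is zero. We denote by $\nabla$ the pull-back of the Levi-Civita connection
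of $h$, \emph{applied in horizontal directions only}; it commutes with $V$. Set
$(\curl\omega)_k=\ep_{kij}\nabla_i\omega_j$. The bracket of the horizontal lifts of $E_1$ and $E_2$ has
vertical part $-\dif\theta(E_1,E_2)V$. Hence, for a function $f$ and a one-form $\omega$,
\begin{gather}
\curl\nabla f=-\dot f B, \label{e:ric0}\\
\ep_{kij}\nabla_i\nabla_j\omega_l=\ep_{kij}P_{il}\,\omega_j+\ep_{klj}P_{jm}\,\omega_m-B_k\,\dot\omega_l,
\label{e:ric1}
\end{gather}
where $P=\Ric-\frac14\,\mathrm{scal}\cdot h$ is the Schouten tensor of $h$.

We write $S_\circ$ for the trace-free symmetric part of a two-tensor $S$, and put
$\xi\odot\eta=(\xi\otimes\eta)_\circ$. Over any field of characteristic zero, $\xi\odot\eta=0$ implies
$\xi=0$ or $\eta=0$, since the symmetric product has rank at most two.

\begin{defn}
Let $\alpha_\pm=u^{-1}(\nabla u\pm B)$. The map $\phi$ is \emph{$(\pm)$twistorial} if $\alpha_\pm$ is basic.
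\end{defn}

For real-analytic maps this agrees, locally, with the definition in terms of twistor spaces, and $\alpha_\pm$
is the Lee form of the Weyl connection on $N^3$ with respect to which $\phi$ is twistorial
\cite[Corollary 5.10]{PanWoo-sd}. See \cite{Cal,LouPan-II} for the smooth category.

A \emph{basic conformal change} is a substitution
\begin{equation} \label{e:gauge}
(h,\theta,u)\longmapsto(\mu^2h,\;m\theta,\;|m|\mu^{-1}u),
\end{equation}
where $\mu$ is a positive basic function and $m\neq0$ is a constant. It replaces $g$, $V$, $B$ and $\alpha_\pm$
by $|m|\mu g$, $m^{-1}V$, $|m|\mu^{-1}B$ and $\alpha_\pm-\dif\log\mu$, and it reverses the orientation of $N'$ if $m<0$.

Finally, to a positive orthonormal frame $(e_1,e_2,e_3)$ we associate $Y=e_1-\ii e_2$ and $X=e_3$. Then
\begin{equation} \label{e:cross}
\xi\times Y=\ii\bigl(\xi(X)Y-\xi(Y)X\bigr)
\end{equation}
for every $\xi$, and a real tensor $S$ has $S_\circ=0$ if and only if $S(Y,Y)=0$ for all frames. Evaluating tensor
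fields on $X$ and $Y$ gives functions on the frame bundle of $\phi^*(TN)$. A prime will denote the derivation of
functions on this bundle given by the standard horizontal complex vector field corresponding to $Y$. For instance,
$\xi(X)'=(\nabla_Y\xi)(X)$. This derivation preserves basic functions.

\section{The self-duality equation} \label{s:sd}

The manifold $(M^4,g)$ is \emph{self-dual} if the anti-self-dual part $W^-$ of its Weyl tensor is zero. For twistorial
maps, the next result is the generalised Jones--Tod correspondence \cite{JonTod,Cal}. The proof by means of null
planes follows the method of \cite{Pan-cf}.

\begin{prop} \label{prop:W}
At a regular point, $W^\pm=0$ if and only if
$(\nabla\alpha_\pm)_\circ=\alpha_\pm\odot\alpha_\pm+P_\circ$.
\end{prop}

\begin{proof}
We use the metric $\hat g=h+u^{-2}\theta^2$, which is conformal to $g$ and has unit vertical vector $U=uV$. Put
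$\eta=-\nabla\log u$ and $G=B/(2u)$, so that $\alpha_\pm=\pm2G-\eta$. For basic horizontal vector fields we have
$[U,E]=\eta(E)U$, and the Koszul formula gives
\begin{gather*}
\hat\nabla_{E_1}E_2=\nabla_{E_1}E_2-\langle G\times E_1,E_2\rangle U,\qquad \hat\nabla_UU=-\eta,\\
\hat\nabla_EU=G\times E,\qquad \hat\nabla_UE=G\times E+\eta(E)U .
\end{gather*}
Extend $X$ and $Y$ to basic fields with $\nabla X=\nabla Y=0$ at the given point, and let
$R(E_1,E_2,E_3,E_4)=\hat g\bigl([\hat\nabla_{E_1},\hat\nabla_{E_2}]E_3-\hat\nabla_{[E_1,E_2]}E_3,E_4\bigr)$.
Using $X\times Y=\ii Y$, we find
\begin{align*}
R(X,Y,Y,X)&=P(Y,Y)+3G(Y)^2,\\
R(X,Y,Y,U)&=\ii\,G(Y)'+2\ii\,G(Y)\eta(Y),\\
R(U,Y,Y,U)&=-G(Y)^2-\eta(Y)'-\eta(Y)^2 .
\end{align*}
Therefore $Z_\pm=X\pm\ii U$ satisfies
$$R(Z_\pm,Y,Y,Z_\pm)=P(Y,Y)-\alpha_\pm(Y)'+\alpha_\pm(Y)^2 .$$
As the frame varies, $Y\wedge Z_+$ runs through all null directions of self-dual bivectors, and $Y\wedge Z_-$ through
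all those of anti-self-dual bivectors. On totally null planes only the Weyl tensor contributes to $R$. Hence the
left-hand side vanishes for all frames if and only if $W^\pm=0$.
\end{proof}

From now on we write
$$\alpha=\alpha_-,\qquad \beta=\dot\alpha,\qquad w=\dot u,\qquad F=\curl\alpha,\qquad K=\curl B .$$
So $\phi$ is $(-)$twistorial if and only if $\beta=0$. By the definition of $\alpha$,
\begin{equation} \label{e:u}
\nabla u=u\alpha+B,\qquad \nabla w=w\alpha+u\beta .
\end{equation}
In particular, $w\neq0$ on a dense subset of $\{\beta\neq0\}$. The curl of the first equation gives, by \eqref{e:ric0},
\begin{equation} \label{e:N}
uF+wB+B\times\alpha+K=0 .
\end{equation}
By Proposition \ref{prop:W}, $M_0$ is self-dual if and only if
\begin{equation} \label{e:SD}
(\nabla\alpha)_\circ=\alpha\odot\alpha+P_\circ .
\end{equation}
If $\alpha$ is basic, \eqref{e:SD} is the Einstein--Weyl equation for the Weyl connection with Lee form $\alpha$.

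\begin{lem} \label{lem:int}
If $M^4$ is self-dual then
\begin{align}
(\nabla\beta)_\circ&=2\,\alpha\odot\beta, \label{e:beta}\\
(\nabla F)_\circ&=3\,\alpha\odot F+2\,B\odot\beta+2C, \label{e:F}
\end{align}
where $C_{kl}=\ep_{kij}\nabla_iP_{jl}$ is the Cotton--York tensor of $h$, which is basic.
\end{lem}

\begin{proof}
Differentiating \eqref{e:SD} along $V$ gives \eqref{e:beta}. Next, \eqref{e:SD} says that, for some function $s$,
\begin{equation} \label{e:SDfull}
\nabla_j\alpha_l=\alpha_j\alpha_l+P_{jl}+s\,\delta_{jl}+\tfrac12\ep_{jlm}F_m .
\end{equation}
Apply $Y_kY_l\,\ep_{kij}\nabla_i$ to both sides. By \eqref{e:ric1}, the left-hand side becomes
$\langle Y,PY\times\alpha\rangle-B(Y)\beta(Y)$. Using \eqref{e:SDfull} again, the four terms on the right become
$$\tfrac32\alpha(Y)F(Y)+\langle Y,PY\times\alpha\rangle,\qquad C(Y,Y),\qquad 0,\qquad -\tfrac12F(Y)',$$
respectively. This proves \eqref{e:F}.
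\end{proof}

\section{The obstruction to twistoriality} \label{s:key}

In this section $M^4$ is self-dual. Our aim is to show that $B\times\beta=0$.

The first two steps take place in a field of formal series, so they require no analyticity. Fix $x_0\in M_0$ and
coordinates $(x_1,x_2,x_3,t)$ centred at $x_0$, as in Theorem \ref{thm:Bry}. Suppose that $B(x_0)\neq0$, and fix a basic
positive orthonormal frame $(e_1,e_2,e_3)$ with $e_3=B/|B|$. Let $\KK$ be the field of fractions of $\CC[[x_1,x_2,x_3]]$.
Taking Taylor series at $x_0$ maps smooth functions to $\KK((t))$, and basic functions to $\KK$. The vector field $V$ and
the horizontal lifts $E_j$ of the $e_j$ act on $\KK((t))$ as derivations preserving $\KK$, and all the identities above
remain valid. The kernel of $V$ is $\KK$. Consequently, an element of $\KK((t))$ which is algebraic over $\KK$ belongs to $\KK$.

\begin{lem} \label{lem:poles}
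Suppose that $u\notin\KK$, and that $w$ and the components of $\alpha$ are algebraic over $\KK(u)$. Then the components
of $B\times F$ belong to $\KK$.
\end{lem}

\begin{proof}
Let $\LL$ be the field generated over $\KK(u)$ by $w$ and the components of $\alpha$. It is an algebraic function field of one
variable over $\KK$. By \eqref{e:u}, the derivations $V$ and $E_j$ map $\KK(u)$ into $\LL$, so they preserve $\LL$. In particular,
the components of $F$ lie in $\LL$. An element of $\LL$ without poles is algebraic over $\KK$ (see \cite{Che}). It therefore suffices
to show that $B\times F$ is regular at every place of $\LL$.

Fix a place and a uniformiser $z\in\LL$, and embed $\LL$ in $\overline\KK((z))$. Each derivation $D\in\{V,E_1,E_2,E_3\}$ is the
restriction of $D^0+(Dz)\,\partial_z$, where $D^0$ acts on the coefficients by the unique extension of $D|_\KK$ to $\overline\KK$.
Indeed, the two agree on $\KK(z)$, over which $\LL$ is algebraic. The extended derivations are continuous and obey the same
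commutation relations. Let $n$ be the order of $v=Vz$; note that $v\neq0$ as $z\notin\KK$.

\emph{Case $n\geq1$.} Put $y=E_jz$. The relation $[V,E_j]z=0$ reads
$$v\,\partial_zy-y\,\partial_zv=E_j^0v .$$
If $y$ had order $n'\leq0$, the left-hand side would have order exactly $n+n'-1<n$, whereas the right-hand side has order at least $n$.
Thus $y$ has positive order, and so $\nabla$ does not lower orders. If $\alpha$ had a pole, $\alpha\odot\alpha$ would have a pole of higher
order than the other terms of \eqref{e:SD}. Hence $\alpha$ is regular, and so is $F$.

\emph{Case $n\leq0$.} The series $\tau=\int\dif z/v$, taken without constant term, has order $d=1-n\geq1$ and satisfies $V\tau=1$. So
$\overline\KK((z))=\overline\KK((\tau^{1/d}))$ and $V=\partial_\tau$. The one-form $\xi=\nabla\tau$ is annihilated by $V$, so its components
lie in $\overline\KK$. By \eqref{e:ric0}, $\curl\xi=-B$, and in particular $\xi\neq0$. Write $\alpha=\sum_q\alpha_q\tau^q$ with
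$q\in\frac1d\mathbb{Z}$. Then \eqref{e:SD} becomes
\begin{equation} \label{e:puiseux}
(\nabla^0\alpha)_\circ+\xi\odot\partial_\tau\alpha=\alpha\odot\alpha+P_\circ ,
\end{equation}
where $\nabla^0$ acts on the coefficients $\alpha_q$.

Suppose that $\alpha$ has order $q_0<0$. Then $\xi\odot\partial_\tau\alpha$ and $\alpha\odot\alpha$ have orders exactly $q_0-1$ and $2q_0$, while
the other two terms have order at least $q_0$. Hence $q_0=-1$ and $\alpha_{-1}=-\xi$. So, in all cases, $\alpha$ has order at least $-1$ and
$\alpha_{-1}=-\delta\xi$ with $\delta\in\{0,1\}$.

If some exponent with $\alpha_q\neq0$ were not an integer, let $q$ be the least one. The coefficient of $\tau^{q-1}$ in \eqref{e:puiseux} would give
$(q+2\delta)\,\xi\odot\alpha_q=0$, which is impossible. Therefore $\alpha+\delta\xi/\tau$ is a power series in $\tau$, and so is its curl.
As $\curl(\xi/\tau)=-B/\tau$, it follows that $F-\delta B/\tau$ is regular. Hence $B\times F$ is regular.
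\end{proof}

\begin{lem} \label{lem:poly}
Near any point at which $B\times\beta\neq0$ and $w\neq0$ we have
\begin{equation} \label{e:poly}
\alpha=\alpha_0+u\gamma,\qquad w=c_0+c_1u+c_2u^2,
\end{equation}
where the one-forms $\alpha_0,\gamma$ and the functions $c_0,c_1,c_2$ are smooth and basic.
\end{lem}

\begin{proof}
On the frame bundle consider the functions $a=\alpha(Y)$, $b=B(Y)$ and
$$\chi_0=w+\ii\,\alpha(X),\qquad \chi_1=u\beta(Y)+\tfrac12F(Y),\qquad \chi_2=\beta(Y).$$
By \eqref{e:cross}, \eqref{e:u} and \eqref{e:SD}--\eqref{e:SDfull}, they satisfy the closed system
\begin{equation} \label{e:system}
\begin{gathered}
a'=a^2+P(Y,Y),\qquad u'=au+b,\qquad \chi_0'=a\chi_0+\chi_1+\ii P(X,Y),\\
\chi_1'=3a\chi_1+2b\chi_2+C(Y,Y),\qquad \chi_2'=2a\chi_2 .
\end{gathered}
\end{equation}
Evaluating \eqref{e:N} on $Y$ gives
\begin{equation} \label{e:NY}
2u(\chi_1-u\chi_2)+b\chi_0-\ii B(X)\,a+K(Y)=0 .
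\end{equation}
Differentiate \eqref{e:NY} and subtract $4a$ times \eqref{e:NY}. The result is
\begin{equation} \label{e:E0}
(b'-3ab)\chi_0+3b\chi_1+3\ii B(X)\,a^2+2C(Y,Y)\,u+p_1a+p_0=0,
\end{equation}
with $p_0$ and $p_1$ basic. By \eqref{e:system}, the $j$th derivative of \eqref{e:E0} has the form
\begin{equation} \label{e:Ej}
Q_j\chi_0+R_j\chi_1+S_j\chi_2+T_j=0,
\end{equation}
where $Q_j,R_j,S_j,T_j$ are polynomials in $a$ and $u$ with basic coefficients, and
$$R_{j+1}=R_j'+3aR_j+Q_j,\qquad S_{j+1}=S_j'+2aS_j+2bR_j .$$
Starting from $Q_0=b'-3ab$, $R_0=3b$ and $S_0=0$, we obtain
\begin{equation} \label{e:coeff}
R_1=4b'+6ab,\quad S_1=6b^2,\quad S_2=20bb'+24ab^2,\quad S_3\equiv20(b')^2\pmod b .
\end{equation}

Now let $x_0$ be a point at which $B\times\beta\neq0$ and $w\neq0$. Evaluate these identities on the frame with $e_3=B/|B|$ and pass to Taylor
series at $x_0$. Then $b=0$ and $B(X)\neq0$. Neither $u$ nor $a$ belongs to $\KK$, so each of them is transcendental over $\KK$. Let
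$\sigma=(\nabla_YB)(Y)\in\KK$ be the value of $b'$ on this frame.

We claim that $\sigma\neq0$. If $\sigma=0$, then $\nabla_YY$ is orthogonal to $Y$ and to $B$, so $\nabla_YY=\kappa Y$ with $\kappa\in\KK$. The horizontal
lift of $Y$ then acts by $Y(a)=a^2+\kappa a+P(Y,Y)$ and $Y(u)=au$. As $a$ is transcendental, \eqref{e:E0} shows that $C(Y,Y)\neq0$ and that
$u=q_2a^2+q_1a+q_0$, with $q_j\in\KK$ and $q_2\neq0$. Comparing the coefficients of $a^3$ in $Y(u)=au$ gives $2q_2=q_2$, a contradiction.

Since $\sigma\neq0$, the equations \eqref{e:Ej} with $j=0,1,3$ show in turn, by \eqref{e:coeff}, that $\chi_0$, $\chi_1$ and $\chi_2$ belong to $\KK[a,u]$.
Hence \eqref{e:NY} takes the form
$$u\,\Pi(a,u)=\ii B(X)\,a-K(Y)$$
for some polynomial $\Pi$ over $\KK$. This relation has positive degree in $a$, as one sees from the terms free of $u$. So $a$ is algebraic over $\KK(u)$,
and so is $\chi_0$. The same holds for their complex conjugates. Thus Lemma \ref{lem:poles} applies, and it gives $F(Y)\in\KK$.

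As $2(\chi_1-u\chi_2)=F(Y)$, equation \eqref{e:NY} now shows that $a\in\KK+\KK u$. Then, by \eqref{e:E0}, $\chi_0$ is a polynomial in $u$ of degree at most two.
Taking real and imaginary parts, the same is true of $w$ and $\alpha$. If $\alpha_2$ is the coefficient of $u^2$ in $\alpha$, then by \eqref{e:u} the coefficient
of $u^4$ in \eqref{e:SD} gives $2\alpha_2\odot\alpha_2=\alpha_2\odot\alpha_2$. Hence $\alpha_2=0$.

We have shown that the smooth fields $(w^{-1}V)^2\alpha$ and $(w^{-1}V)^3w$ vanish at $x_0$. Since $x_0$ was any point of the open set on which $B\times\beta\neq0$
and $w\neq0$, they vanish on that set. There $u$ is a coordinate on the fibres and $w^{-1}V=\partial/\partial u$, so \eqref{e:poly} follows.
\end{proof}

\begin{prop} \label{prop:key}
If $M^4$ is self-dual then $B\times\beta=0$ on $M_0$.
\end{prop}

\begin{proof}
Suppose not. Then \eqref{e:poly} holds on some open set on which $w\neq0$ and $B\times\beta\neq0$. There $\beta=w\gamma$, so $J=B\times\gamma$ is nowhere zero.
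We substitute \eqref{e:poly} into the equations of Section \ref{s:sd}, use $\nabla u=B+u\alpha_0+u^2\gamma$, and compare powers of $u$.

The second equation of \eqref{e:u} gives
\begin{equation} \label{e:dc}
\dif c_0=c_0\alpha_0-c_1B,\qquad \dif c_1=2c_0\gamma-2c_2B,\qquad \dif c_2=c_1\gamma-c_2\alpha_0 .
\end{equation}
Since $F=\curl\alpha_0+u\curl\gamma+(B+u\alpha_0)\times\gamma$, equation \eqref{e:N} gives
$$K=-c_0B-B\times\alpha_0,\qquad F=-(c_1+c_2u)B-J,\qquad \curl\gamma+\alpha_0\times\gamma=-c_2B .$$
The coefficients of $u$ in \eqref{e:SD} and \eqref{e:F} then give, with the help of \eqref{e:dc},
$$(\nabla\gamma)_\circ=\alpha_0\odot\gamma,\qquad c_2(\nabla B)_\circ=3c_2\,\alpha_0\odot B+3\,\gamma\odot J .$$
The last equation shows that $c_2$ is nowhere zero. After the change \eqref{e:gauge} with $\mu=1/|c_2|$ and $m=\operatorname{sign}c_2$, we may assume that $c_2=1$.
Write $c=c_1$. Then $\alpha_0=c\gamma$, and
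\begin{equation} \label{e:dc1}
\dif c=2(c_0\gamma-B),\qquad \dif c_0=c\,(c_0\gamma-B),\qquad \curl\gamma=-B .
\end{equation}

Put $l=|\gamma|^2$, $n=|B|^2$ and $p=\langle B,\gamma\rangle$. As $\dv B=0$, the relations above determine $\nabla B$, and they determine $\nabla\gamma$ up to a
function $\nu$:
\begin{align*}
\nabla_i\gamma_j&=(\nu-cl)\,\delta_{ij}+c\,\gamma_i\gamma_j-\tfrac12\ep_{ijk}B_k,\\
\nabla_iB_j&=c\,(2\gamma_iB_j+B_i\gamma_j-p\,\delta_{ij})+\tfrac32(\gamma_iJ_j+J_i\gamma_j)-\tfrac12c_0\,\ep_{ijk}B_k .
\end{align*}
From these and $\curl J=(\dv\gamma)B+\nabla_\gamma B-\nabla_B\gamma$ we obtain
\begin{equation} \label{e:scalars}
\begin{aligned}
\dif l&=2\nu\gamma+J, &\qquad \dif p&=2cp\,\gamma+\nu B+\tfrac12(3l+c_0)J,\\
\dif n&=4cn\,\gamma+3pJ, &\qquad \curl J&=-cp\,\gamma+(2\nu+cl)B+\tfrac12(3l-c_0)J .
\end{aligned}
\end{equation}
Take the curl of the formula for $\dif n$. Using $J\times\gamma=p\gamma-lB$ and $B\times J=pB-n\gamma$, we get
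$$0=3(cp^2-\nu n)\,\gamma+(9\nu p-3cpl-4cn)\,B+\bigl(\tfrac32\,p\,(3l-c_0)-8n\bigr)J .$$
As $(\gamma,B,J)$ is a frame, it follows that
\begin{equation} \label{e:two}
\nu n=cp^2,\qquad 16n=3p\,(3l-c_0).
\end{equation}
In particular, $p$ is nowhere zero. Differentiate the second relation and take the coefficient of $B$ in the frame $(\gamma,B,J)$. By \eqref{e:dc1} and
\eqref{e:scalars}, this gives $\nu(3l-c_0)+cp=0$. Multiplying by $3p$ and using \eqref{e:two}, we find $19\,cp^2=0$. Hence $c$ is identically zero. But then
$B=c_0\gamma$ by \eqref{e:dc1}, contrary to $J\neq0$.
\end{proof}

\section{The classification of harmonic morphisms with one-dimensional fibres from self-dual four-manifolds} \label{s:class}

We begin by listing the types. Each of them is a projection with $g=uh+u^{-1}\theta^2$, defined where $u$ is finite and positive, and so is a harmonic morphism
by Theorem \ref{thm:Bry}. Types 1 to 4 are those of \cite[\S6]{PanWoo-sd}. In type 4 we allow a sign, instead of replacing $g$ by $-g$.

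\medskip
\textbf{Type 1 (\cite{Bry}).} The function $u$ is basic; equivalently, $V$ is a Killing vector field.

\medskip
\textbf{Type 2 (\cite{BaiEel}).} $\theta=\dif t$, and $u$ depends only on $t$.

\medskip
\textbf{Type 2$'$ (cf.\ \cite{Pan-cf}).} $h$ is the Euclidean metric, $\theta=\dif t$, and
$$u^{-1}=f_0(t)+\langle f_1(t),x\rangle+f_2(t)|x|^2,$$
where $f_0$, $f_1$ and $f_2$ are smooth functions with values in $\R$, $\R^3$ and $\R$.

\medskip
\textbf{Type 3 (\cite{Pan-4to3,PanWoo-exm,PanWoo-sd}).} $u=\rho$ and $\theta=\dif\rho+A$, where $\rho$ is a fibre coordinate and $A$ is a one-form on $N^3$ with
$\dif A=-*A$.

\medskip
\textbf{Type 4 (\cite{Cal,PanWoo-sd}).} $u=c\pm e^\rho$ and $\theta=\dif\rho-\alpha$, where the function $c$ and the one-form $\alpha$ on $N^3$ satisfy
$\dif\alpha-c*\alpha+*\,\dif c=0$.

\medskip
\textbf{Type 5.} $(N^3,h)$ carries a Killing one-form $A$ such that, for some constant $r$,
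\begin{equation} \label{e:base5}
|A|=1,\qquad \dif A=-*A,\qquad \Ric_\circ=r\,A\odot A .
\end{equation}
Further, $\theta=\dif\rho+A$ and $u=v/v_\rho$, where the function $v=v(\rho)$ satisfies
\begin{equation} \label{e:ode5}
v_{\rho\rho\rho}+r\,v_\rho=0,\qquad v_{\rho\rho}^2+r\,v_\rho^2\neq0 .
\end{equation}

\medskip
We say that $\phi$ is \emph{of type $j$} on an open subset of $M_0$ if, near each point of that set, it has the $j$th form after a basic conformal change.

\begin{rem} \label{rem:types}
1) Types 1 to 4 are $(-)$twistorial. The form $\alpha_-$ is $u^{-1}(\dif u-B)$ in type 1, zero in types 2 and 3, and the given $\alpha$ in type 4. By \eqref{e:SD},
the domain is self-dual if and only if $\alpha_-$ is the Lee form of an Einstein--Weyl connection. In types 2 and 3 this means that $h$ has constant curvature.

2) If $B=0$, choose $t$ so that $\theta=\dif t$. Then $\alpha_+=\alpha_-$, and \eqref{e:SD} says that $f=1/u$ satisfies $(\nabla\dif f)_\circ+fP_\circ=0$ on $N'$, for each $t$.
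For the Euclidean metric the solutions are the functions $f_0+\langle f_1,x\rangle+f_2|x|^2$. Thus, in type 2$'$, the domain is conformally flat.

3) In type 5 we have $B=-A=\nabla\rho$ and $\alpha=aB$, where $a=-v_{\rho\rho}/v_\rho$. By \eqref{e:ode5},
\begin{equation} \label{e:au}
a_\rho=a^2+r\neq0,\qquad u_\rho=au+1 .
\end{equation}
Hence $(\nabla\alpha)_\circ=(a^2+r)B\odot B$, which is \eqref{e:SD}. So the domain is self-dual, and $\beta=(a^2+r)B$ is nowhere zero.
\end{rem}

We deal first with twistorial maps, on any four-manifold. The normal forms are derived as in \cite[Theorem 6.3]{PanWoo-sd}, with transport along horizontal curves
in place of real-analyticity.

\begin{thm} \label{thm:twist}
Let $\phi:(M^4,g)\to(N^3,h)$ be a smooth $(-)$twistorial harmonic morphism. Then every regular point has a neighbourhood on which $\phi$ is of type 1, 2, 3 or 4.
If $\{B\neq0\}$ is dense in $M_0$, then $\phi$ is of one of the types 1, 3, 4 on the whole of $M_0$.
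\end{thm}

\begin{proof}
Suppose that $B=0$ near the given point. Then we may take $\theta=\dif t$. As $\nabla\log u$ is basic, $u$ is the product of a basic function and a function of $t$.
So $\phi$ is of type 2.

Otherwise the point is in the closure of $\{B\neq0\}$. Choose a neighbourhood $N'\times I'\subseteq N'\times I$ of it, with $N'$ a coordinate ball so small that the horizontal
lifts of segments of $N'$ which start in $N'\times I'$ stay in $N'\times I$. Choose $y\in N'$ with $B(y)\neq0$. As $\beta=0$, we have $\nabla w=w\alpha$, and hence
$wF+\dot wB=0$ by \eqref{e:ric0}. Since $F$ is basic, there is a constant $q$ such that $\dot w=qw$ on $\{y\}\times I$. Now
$$\nabla(\dot w-qw)=(\dot w-qw)\,\alpha$$
is a linear ordinary differential equation along each horizontal curve, so $\dot w=qw$ on $N'\times I'$. Thus $\dif w=w(\alpha+q\theta)$, and $w$ is either identically zero
or nowhere zero on $N'\times I'$. In the first case $\phi$ is of type 1.

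If $w\neq0$ and $q=0$, then $w$ is basic, and by \eqref{e:gauge} we may assume that $w=1$. Then $\alpha=0$ and $\dif u=B+\theta$. This is type 3, with $\rho=u$ and $A=-B$.

If $w\neq0$ and $q\neq0$, we may assume that $q=1$. Then $c=u-w$ is basic, and $\rho=\log|w|$ satisfies $\dif\rho=\alpha+\theta$. So $*B=-\dif\alpha$, while
$B=\nabla u-u\alpha=\dif c-c\alpha$. This is type 4.

If $\{B\neq0\}$ is dense, this argument applies at every point of the connected manifold $M_0$. Then either $w\equiv0$, or $w$ is nowhere zero and $|\dot w/w|$ is constant.
The last assertion follows.
\end{proof}

\begin{prop} \label{prop:five}
Let $M^4$ be self-dual, and suppose that the open set $\U=\{B\neq0,\ \beta\neq0\}$ is not empty. Then $\U=M_0$, and $\phi$ is of type 5 on $M_0$.
\end{prop}

\begin{proof}
We work first on $\U$, after the change \eqref{e:gauge} with $\mu=|B|^{1/2}$ and $m=1$, which makes $|B|=1$. By Proposition \ref{prop:key}, $\beta=\kappa B$ with $\kappa$ nowhere zero.
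Then \eqref{e:beta} reads
\begin{equation} \label{e:nu}
(\nabla B)_\circ=\nu\odot B,\qquad\text{where}\quad \nu=2\alpha-\nabla\log|\kappa| ,
\end{equation}
and so the one-form $\nu$ is basic. Since $\dv B=0$, the identity $\nabla|B|^2=0$ becomes $\nu+\frac13\langle\nu,B\rangle B+B\times K=0$. Hence $\nu\perp B$ and $B\times K=-\nu$.

Denote by $\alpha^\perp$ the component of $\alpha$ orthogonal to $B$; it is basic. By \eqref{e:ric0} and \eqref{e:nu}, $\curl\nu-2F$ is parallel to $B$, so $B\times F$ is also basic.
The cross product of $B$ with \eqref{e:N} gives
$$u\,B\times F=\alpha^\perp+\nu .$$
As $w\neq0$ on a dense subset of $\U$, we deduce that $B\times F=0$ and $\alpha^\perp=-\nu$. Therefore
$$0=B\times\dot F=B\times\curl(\kappa B)=\kappa\,(2\alpha^\perp-\nu)-\kappa\nu=-4\kappa\nu .$$
Thus $\nu=0$. It follows that $B$ is a unit Killing form, that $K=kB$ for a basic function $k$, and that $\alpha=aB$ with $\dot a=\kappa$.

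The condition $B\times F=0$ now says that $\nabla a$ is parallel to $B$. Write $\nabla a=(a^2+r)B$. Then \eqref{e:SD} becomes $P_\circ=r\,B\odot B$, so $r$ is basic. The component
along $B$ of the curl of $\nabla a$ gives $\dot a=-k(a^2+r)$. In particular, $k$ and $a^2+r$ are nowhere zero. Comparing $\nabla\dot a$ with $V(\nabla a)=2a\dot aB$, we get
$(a^2+r)\,\dif k+k\,\dif r=0$. Since $\dot a$ is nowhere zero, this forces $k$ and $r$ to be locally constant. Finally, \eqref{e:N} gives $w=-k(au+1)$. Altogether,
\begin{equation} \label{e:zeta}
\dif a=(a^2+r)\,\zeta,\qquad \dif u=(au+1)\,\zeta,\qquad\text{where}\quad\zeta=B-k\theta ,
\end{equation}
and $\dif\zeta=*K-k*B=0$.

The further change \eqref{e:gauge} with $\mu=|k|$ and $m=-k|k|$ preserves $|B|=1$ and makes $k=-1$. Then, locally, $\zeta=\dif\rho$, and $A=-B$ satisfies \eqref{e:base5} and
$\theta=\dif\rho+A$. The functions $a$ and $u$ depend only on $\rho$ and satisfy \eqref{e:au}. Put $v=u\exp(-\int a\,\dif\rho)$. Then $v_\rho=\exp(-\int a\,\dif\rho)$, so $u=v/v_\rho$
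and \eqref{e:ode5} holds. Thus $\phi$ is of type 5 on $\U$.

It remains to prove that $\U=M_0$. If not, there is a smooth path $\Gamma:[0,1]\to M_0$, contained in a chart as in Theorem \ref{thm:Bry}, with $\Gamma([0,1))\subseteq\U$ and
$\Gamma(1)\notin\U$. Let $h,\theta,u,B$ now denote the original data, which are smooth at $\Gamma(1)$, and let $\mu=|B|^{1/2}$. Along $\Gamma([0,1))$, equations \eqref{e:zeta} hold with
$u/\mu$ and $B/\mu$ in place of $u$ and $B$, and with constants $r$ and $k\neq0$. As $|B/\mu|=\mu$, the form $\zeta$ is bounded along the path. So is $a$, because $w/u=-k(a+\mu/u)$.
By \eqref{e:zeta} and Gronwall's inequality, $u/\mu$ and $\log|a^2+r|$ are bounded. Hence $|B|=\mu^2$ and $|\beta|=|k|\,|a^2+r|\,\mu$ are bounded away from zero. This gives
$\Gamma(1)\in\U$, a contradiction.
\end{proof}

We come to the main result.

\begin{thm} \label{thm:main}
Let $(M^4,g)$ be a connected self-dual Riemannian manifold, and let $\phi:(M^4,g)\to(N^3,h)$ be a nonconstant smooth harmonic morphism. Then exactly one of the following assertions holds.
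\begin{enumerate}
\item[(i)] $\H$ is integrable, $M^4$ is conformally flat, and $\phi$ is a submersion of type 2\/$'$.
\item[(ii)] $B\neq0$ on a dense open set, $\phi$ is $(-)$twistorial, and it is of one of the types 1, 3, 4 on the whole of $M_0$. The Weyl connection with Lee form $\alpha$ is Einstein--Weyl;
in the normal form of type 3, $h$ has constant curvature.
\item[(iii)] $B$ and $\beta$ are nowhere zero, and $\phi$ is a submersion of type 5.
\end{enumerate}
If $\phi$ has a critical point, then it is of type 1. Conversely, each of the normal forms in {\rm(i)}, {\rm(ii)} and {\rm(iii)} is a harmonic morphism with self-dual domain.
\end{thm}

\begin{proof}
The converse is Remark \ref{rem:types}, and the three assertions are mutually exclusive.

Suppose first that $B=0$ on a nonempty open set. There $\alpha_+=\alpha_-$, so $W^+=0$ by Proposition \ref{prop:W}. It is a standard consequence of the twistor construction \cite{AHS} that a
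self-dual conformal structure is real-analytic in suitable coordinates. Hence $M^4$ is conformally flat. Subtracting the two equations of Proposition \ref{prop:W}, we obtain on $M_0$
\begin{equation} \label{e:ck}
(\nabla B)_\circ=3\,\nabla\log u\odot B .
\end{equation}
In a chart $N'\times I$, with $t$ fixed, \eqref{e:ck} is a linear equation for $B$ on $N'$. It has smooth coefficients and differs from the conformal Killing equation by a term of order zero.
As for conformal Killing fields in dimension three, differentiating twice expresses all third derivatives of $B$ linearly in terms of its two-jet. So the two-jet satisfies a linear ordinary
differential equation along any curve. Therefore the interior of $\{B=0\}$ is closed in $M_0$, and $B\equiv0$. By the observation following Theorem \ref{thm:crit}, $\phi$ is a submersion.

Locally, take $\theta=\dif t$ and apply \eqref{e:gauge} with $\mu=u(\cdot,t_0)$. Then $\alpha=0$ for $t=t_0$, and \eqref{e:SD} shows that the new metric $h$ has constant curvature. A further basic
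conformal change makes it Euclidean, and Remark \ref{rem:types}(2) shows that $\phi$ is of type 2$'$. So (i) holds.

Suppose now that $\{B\neq0\}$ is dense in $M_0$. If $\beta\equiv0$, then (ii) follows from Theorem \ref{thm:twist} and Remark \ref{rem:types}(1). Otherwise $\U\neq\emptyset$, and
Proposition \ref{prop:five} shows that $B$ and $\beta$ are nowhere zero, and that $\phi$ is of type 5, on $M_0$.

To exclude critical points we argue as in \cite[\S3]{PanWoo-exm}. In types 3, 4 and 5 there is a function on $M_0$ whose derivative along the fibres is nowhere zero. In types 3 and 4 it is $u$,
and in type 5 it is $\langle\alpha,B\rangle$. So no fibre of $\phi|_{M_0}$ has a compact component. By Theorem \ref{thm:crit}, $\phi$ has no critical points in these cases.
\end{proof}

The last paragraph of the proof also gives the following.

\begin{cor}
Let $M^4$ be self-dual and suppose that $\H$ is not integrable. If $M^4$ is compact, or if some fibre of $\phi$ has a compact component, then $\phi$ is of type 1.
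\end{cor}

The next result was proved for real-analytic metrics in \cite[Theorem 3.1]{Pan-cf}.

\begin{cor} \label{cor:cf}
A nonconstant smooth harmonic morphism from a conformally flat four-manifold to a three-manifold is of type 1 on $M_0$, or is a submersion of type 2\/$'$.
\end{cor}

\begin{proof}
We may pass to an oriented covering. Suppose that assertion (i) of Theorem \ref{thm:main} fails. By \eqref{e:ck}, $\nabla\log u$ is basic on the dense set $\{B\neq0\}$, so $\beta=u^{-2}wB$.
In case (ii) this gives $w=0$. In case (iii), the normal form has $(\nabla B)_\circ=0$, so \eqref{e:ck} gives $u_\rho=0$. Then $a=-1/u$ is constant, contrary to \eqref{e:au}.
\end{proof}

\section{Constructions of harmonic morphisms which are not twistorial} \label{s:constr}

All the data of type 5 can be written down. Let $A$ be a unit Killing form with $\dif A=-*A$. Then, locally, $h=h_\Sigma+A^2$, where $h_\Sigma$ is a metric on a surface whose area form is $\pm\dif A$.
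If $h_\Sigma$ has curvature $\kappa_\Sigma$, the Ricci tensor of $h$ has eigenvalue $\frac12$ along $A$ and $\kappa_\Sigma-\frac12$ orthogonally to $A$. So \eqref{e:base5} says that $\kappa_\Sigma=1-r$.
Thus $N^3$ is locally a Berger sphere if $r<1$ (round if $r=0$), the Heisenberg group if $r=1$, and $\widetilde{SL}(2,\R)$ if $r>1$. Solving \eqref{e:ode5} we obtain, up to a translation of $\rho$,
\begin{equation} \label{e:list}
\begin{aligned}
u&=\frac{\rho^2+b}{2\rho}&&\text{if } r=0,\\
u&=\frac{\sin m\rho+b}{m\cos m\rho}&&\text{if } r=m^2>0,\\
u&=\frac{\sinh m\rho+b}{m\cosh m\rho}\quad\text{or}\quad u=\frac{\cosh m\rho+b}{m\sinh m\rho}&&\text{if } r=-m^2<0,
\end{aligned}
\end{equation}
where $b$ is an arbitrary real constant.

\begin{thm}[\textbf{Type 5}]
Let $(N^3,h,A)$ satisfy \eqref{e:base5}, and let $I$ be an interval on which one of the corresponding functions \eqref{e:list} is finite and positive. Then
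$$g=u\,h+u^{-1}(\dif\rho+A)^2$$
is a self-dual metric on $N^3\times I$, and the projection onto $(N^3,h)$ is a harmonic morphism. On no open set is this map $(+)$twistorial or $(-)$twistorial, and on no open set is $g$ conformally flat.
\end{thm}

\begin{proof}
By Remark \ref{rem:types}(3) and the proof of Corollary \ref{cor:cf}, only $(+)$twistoriality remains to be excluded. We have $\alpha_+=(a+2/u)B$. If $a+2/u$ were equal to a constant $c$ on an interval,
then \eqref{e:au} would give $(c^2+r)u^2-6cu+6=0$. So $u$ would be constant, and hence so would $a$, contrary to \eqref{e:au}.
\end{proof}

\begin{exm}
Take $r=b=0$. Let $h_0$ be the metric of the unit sphere $S^3\subseteq\CC^2$, and let $\omega_p=\langle\ii p,\cdot\rangle$ be its contact form. Then $h=4h_0$ and $A=2\omega$ satisfy \eqref{e:base5} for a suitable
orientation. With $\rho=2s$ we get
\begin{equation} \label{e:example}
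\tfrac14\,g=s\,h_0+s^{-1}(\dif s+\omega)^2,\qquad\text{where}\quad \dif\omega=-2*_{h_0}\omega .
\end{equation}
Put $s=1/\sinh x$ and $\tilde\omega=\omega+\dif\arctan s$. Completing the square gives $\frac14g=s^3g_0$, where
$$g_0=\dif x^2+\sinh^2\!x\;(h_0-\omega^2)+\sinh^2\!x\,\cosh^2\!x\;\tilde\omega^2 .$$
This is the complex hyperbolic metric of the unit ball of $\CC^2$, in the coordinates given by $z=\tanh x\;e^{\ii\arctan s}p$. Consequently,
$$z\longmapsto(1-\ii s)\,z,\qquad s=\sqrt{|z|^{-2}-1},$$
is a harmonic morphism from the punctured ball, with the metric $s^3g_0$, onto the round three-sphere. It is twistorial for neither orientation.
\end{exm}

\begin{rem}
1) The metric \eqref{e:example} has the shape of type 3 over a base of constant curvature, but with the constant $-2$ instead of $-1$ in the Beltrami equation. So the sufficient condition for self-duality
in \cite[Theorem 7.3]{PanWoo-sd} is not necessary; an equivalence had been announced in \S3 of the arXiv version of \cite{PanWoo-exm}.

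2) What is new in type 5 is the foliation, not the conformal structure. Indeed, \eqref{e:ode5} gives $v_\rho^2=-rv^2+2c_1v+c_2$ with constants $c_1$ and $c_2$, and then
$$u^{-1}g=h_\Sigma+\Phi\,\tilde A^2+\frac{\dif v^2}{v^2\,\Phi},\qquad \Phi=1+u^{-2}=1-r+\frac{2c_1}{v}+\frac{c_2}{v^2},$$
where $\tilde A=A+\dif\rho/(1+u^2)$. These are well-known self-dual conformal structures of cohomogeneity one, locally $U(2)$-invariant when $r<1$ (see, for example, \cite{NafWeb,Ara}).

3) The four-dimensional Lie algebra of local Killing fields of $h$ which preserve $A$ lifts to the normal form of type 5. So, by Theorem \ref{thm:main}, if a self-dual manifold is not conformally flat, and the
germs of conformal vector fields at some point form a space of dimension less than four, then every harmonic morphism from it to a three-manifold is $(-)$twistorial.
\end{rem}

\end{document}
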